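# The Exact Cost of Rank-Based Guessing Without Channel Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ordered reliability bits GRAND (ORBGRAND) queries a fixed table of error patterns indexed by reliability ranks. It needs no channel law, but in general its random-coding rate is below capacity. This paper determines how well the best fixed table can do. First, the smallest table containing the first $\Omega=\exp(\rho n)$ queries of soft GRAND (SGRAND) for every received block is shown to have size $\Omega\exp((s(\rho)+o(1))n^{1/3})$, with $s$ explicit. Second, sorting patterns by an isotonic empirical entropy gives one table whose query positions never exceed those of SGRAND by more than a factor $\exp((c_\star+o(1))n^{1/3})$, where $c_\star=3(\pi^2/32)^{1/3}$. No table has a smaller constant. This table attains the uniform-input mutual information, dispersion and random-coding exponent of every binary-input memoryless channel. Third, suppose that one code and one decoder, knowing only the order of the reliabilities, must serve all symmetric channels that individually support rate $R$. The optimal log-size is then $nR-(\kappa s(\ln2-R)+o(1))n^{1/3}$, where $\kappa\in(0,1]$ is an absolute constant defined by a Gaussian capacity problem. The converse covers all codes and decoders, and a fixed table attains it.

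## I. Introduction

Guessing Random Additive Noise Decoding (GRAND) [2] removes candidate error patterns (EPs) from the hard decisions until a codeword appears. SGRAND [3] orders the EPs by likelihood and is a maximum-likelihood (ML) decoder, but it must build a new order for each block. ORBGRAND [4] sorts the positions by reliability and then reads EPs from a table that never changes.

The loss of this particular table is well understood for random codes. It is small on the Gaussian channel [5]. Li and Zhang [1] obtained a third-order achievable rate and later proved it ensemble-tight [8]. They also showed that the first-order loss vanishes only when the reliability is uniformly distributed on an interval starting at zero [8]. Better tables can be designed for a known channel: rank companding recovers the mutual information [6], and ordering by average posterior probability is optimal for random codes [7]. Both constructions give up the channel independence of ORBGRAND.

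This leaves a basic question: how much of the loss is unavoidable for a single table that sees only ranks? We show that none of the first- or second-order loss is, and we determine the leading term of what remains. If $\mathcal T(n,\Omega)$ is the smallest set containing all lists of $\Omega$ queries that SGRAND can generate, then

$$\ln|\mathcal T(n,\Omega)|=\ln\Omega+(s(\rho)+o(1))\,n^{1/3},\qquad \ln\Omega=\rho n+o(n). \tag{1}$$

The maximum of $s$ is $c_\star\approx2.027$, and it gives the optimal worst-case overhead relative to SGRAND. If $M_{\rm u}$ is the largest size of a code serving all symmetric channels that support rate $R$ at blocklength $n$ and error probability $\epsilon$, then

$$\ln M_{\rm u}(n,R,\epsilon)=nR-(\kappa\, s(\ln2-R)+o(1))\,n^{1/3}. \tag{2}$$

The dispersion backoff is already contained in the requirement that each channel support $R$. Thus (2) is an exact third-order term, and its order is $n^{1/3}$ rather than $\ln n$.

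Several ideas used here have earlier sources. Ordering by maximized likelihood and merging ML orders go back to Shtarkov [10] and to Feder and Lapidoth [11]. They were applied to guessing decoders by Joudeh [12], Miyamoto and Yang [13], and Razeghi [14]. The last work is the closest. It gives logarithmic regret for parametric families of soft-output channels and general conditions for preserving error exponents. Our family is nonparametric and contains every reliability profile.

The scale $n^{1/3}$ is familiar, up to logarithms, from prediction with monotone experts [15], [16]. Gaussian counterparts of our enumeration arise from intrinsic volumes [17], [18]. We use the lattice-path identity of Bizley [19], which is related to Spitzer's identity [20], together with Sinai's probabilistic method for counting convex polygons [21]. The converse in (2) builds on the connection between redundancy and mutual information [22].

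Section II fixes the model. Section III relates SGRAND query positions to an empirical entropy. Section IV counts EPs of given entropy and proves (1), and Section V proves (2). Section VI concludes, and the appendices contain the proofs of the technical lemmas.

## II. System Model

Logarithms are natural and random variables are set in sans-serif type. We write $h$ for the binary entropy function and $Q$ for the Gaussian tail function.

### A. Channel Model

The channel has binary inputs and is memoryless. The reliability of a position is the magnitude of its log-likelihood ratio. EPs $z\in\{0,1\}^n$ are always written in rank order, so $z_1$ refers to the least reliable position. The true EP is $\mathsf Z$.

Sections III and IV assume no symmetry. The sorted reliabilities there form an arbitrary vector in

$$\mathcal C=\{w\in\mathbb R^n:0\le w_1\le\dots\le w_n\}.$$

Section V concerns symmetric channels. For a nonincreasing *profile* $p:[0,1]\to[0,1/2]$, the channel $W_p$ draws $\mathsf U$ uniformly from $[0,1]$, flips the input with probability $p(\mathsf U)$, and outputs the resulting bit together with $\mathsf U$. Every binary-input symmetric channel is equivalent to some $W_p$, with $\mathsf U$ the randomized quantile of the reliability. A receiver that does not know $p$ knows the order of the reliabilities but not their values.

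### B. SGRAND and Fixed Tables

A *table* is an ordering of $\{0,1\}^n$, possibly truncated. Its decoder applies the EPs in that order, through the rank permutation, and stops at the first codeword. ORBGRAND sorts its table by $\sum_i iz_i$.

The SGRAND position of $z$, with ties counted against it, is

$$G_w(z)=|\{z':w\cdot z'\le w\cdot z\}|.$$

Define

$$\mathcal T(n,\Omega)=\{z:G_w(z)\le\Omega\text{ for some }w\in\mathcal C\}.$$

A sufficiently small perturbation of $w$ cannot increase $G_w(z)$. Hence $\mathcal T(n,\Omega)$ is the union, over all tie-free reliability vectors, of the first $\Omega$ queries of SGRAND.

## III. Isotonic Entropy and Query Position Analysis

Let $P_p$ be the law of independent bits with means $p_1,\dots,p_n$. Define the *isotonic entropy* of $z$ by

$$H(z)=-\ln\max_{1/2\ge p_1\ge\dots\ge p_n\ge0}P_p(z)=\inf_{w\in\mathcal C}\Big\{w\cdot z+\sum_i\ln(1+e^{-w_i})\Big\}. \tag{3}$$

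A nonempty word is a *block of slope $p$* if its fraction of ones is $p$ and none of its prefixes has a larger fraction. Every word factors uniquely into blocks of strictly decreasing slopes. These blocks are the maximal linear pieces of the least concave majorant of its partial sums. The following formula is standard in isotonic regression.

**Lemma 1.** If the blocks of $z$ have lengths $k_j$ and slopes $p_j$, then $H(z)=\sum_jk_jh(\min\{p_j,1/2\})$.

*Proof.* Let $\hat p_i$ be the slope of the block containing $i$. The partial sums of $z-\hat p$ are nonpositive and vanish at the ends of blocks. Summation by parts gives $w\cdot z\ge w\cdot\hat p$ for $w\in\mathcal C$, with equality when $w$ is constant on blocks.

The infimum of $v\hat p_i+\ln(1+e^{-v})$ over $v\ge0$ is $h(\min\{\hat p_i,1/2\})$. It is attained at $v=\max\{0,\ln((1-\hat p_i)/\hat p_i)\}$, interpreted as a limit when $\hat p_i=0$. These values are nondecreasing and constant on blocks. ∎

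In particular, $H(z)$ is computable in linear time. The next lemma shows that it measures the earliest position at which SGRAND can ever query $z$.

**Lemma 2.** For every $z\in\{0,1\}^n$,

$$\frac{\exp H(z)}{8(n+1)^5}\le\min_{w\in\mathcal C}G_w(z)\le\exp H(z). \tag{4}$$

*Proof.* See Appendix A. ∎

The lower bound requires no regularity of the weights. It reduces the study of $\mathcal T(n,\Omega)$ to counting words of bounded isotonic entropy.

## IV. Enumeration Analysis and the Optimal Table

### A. Generating Function

Write $p=\sin^2(\theta/2)$ and $h_\theta=h(\sin^2(\theta/2))$, and call $\theta$ the *angle* of $p$. On the open set $\mathcal D=\{(\alpha,\beta):\alpha>0,\ \alpha+\beta\ln2>0\}$, define

$$J(\alpha,\beta)=\int_0^{1/2}\frac{dp}{\sqrt{2p(1-p)(\alpha+\beta h(p))}}=\int_0^{\pi/2}\frac{d\theta}{\sqrt{2(\alpha+\beta h_\theta)}}.$$

The function in (1) is

$$s(\rho)=\inf_{(\alpha,\beta)\in\mathcal D}\{\alpha+\beta\rho+J(\alpha,\beta)\},\qquad0<\rho<\ln2. \tag{5}$$

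**Lemma 3.** The infimum in (5) is attained. At a minimizer $-\nabla J=(1,\rho)$, and $x(\theta)=(2(\alpha+\beta h_\theta))^{-3/2}$ satisfies

$$\int_0^{\pi/2}x\,d\theta=1,\qquad\int_0^{\pi/2}xh_\theta\,d\theta=\rho,\qquad\int_0^{\pi/2}x^{1/3}d\theta=\tfrac23s(\rho)>0. \tag{6}$$

Moreover, $\max_\rho s(\rho)=s(2\ln2-1)=c_\star$, where $c_\star=3(\pi^2/32)^{1/3}$.

*Proof.* See Appendix B. ∎

Let $\mathcal K$ be the set of finite words, including the empty word, all of whose slopes lie in $(0,1/2)$. With $|z|$ denoting length, put

$$\Phi(a,b)=\ln\sum_{z\in\mathcal K}\exp\big(-a|z|-(1+b)H(z)\big).$$

**Lemma 4.** The function $\Phi$ is finite on $\mathcal D$ and satisfies $\Phi(a,0)\le\pi/\sqrt{8a}$. For $(\alpha,\beta),(a,b)\in\mathcal D$,

$$\lim_{\tau\downarrow0}\sqrt\tau\,\Phi(\tau\alpha,\tau\beta)=J(\alpha,\beta), \tag{7}$$

$$\sum_{z\in\{0,1\}^n}\exp(-(1+b)H(z))\le(n+1)\exp(an+\Phi(a,b)). \tag{8}$$

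*Proof.* See Appendix C. ∎

Taking $b=0$ and optimizing $a$ gives, for every $n$,

$$S_n\triangleq\sum_{z\in\{0,1\}^n}\exp(-H(z))\le(n+1)\exp(c_\star n^{1/3}). \tag{9}$$

### B. The Smallest Table Containing All SGRAND Lists

**Theorem 1 (Exact table size).** If $0<\rho<\ln2$ and $\ln\Omega=\rho n+o(n)$, then

$$\ln|\mathcal T(n,\Omega)|=\ln\Omega+(s(\rho)+o(1))n^{1/3}.$$

*Proof.* Let $N(L)$ be the number of $z\in\{0,1\}^n$ with $H(z)\le L$. By Lemma 2, it suffices to prove $\ln N(L)=L+(s(\rho)+o(1))n^{1/3}$ whenever $L=\rho n+o(n)$. Let $(\alpha,\beta)$ minimize (5).

For the upper bound, apply (8) with $(a,b)=n^{-2/3}(\alpha,\beta)$. Since $1+b>0$ for large $n$, (7) gives

$$\ln N(L)\le(1+b)L+an+\Phi(a,b)+\ln(n+1)=L+(s(\rho)+o(1))n^{1/3}.$$

For the lower bound, fix $\eta\in(0,1)$ and set $m=(1-\eta)n$ and $\tau=m^{-2/3}$. Draw $\mathsf K\in\mathcal K$ with probability proportional to $\exp(-\tau\alpha|z|-(1+\tau\beta)H(z))$. For small fixed $u,v$, (7) yields

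$$m^{-1/3}\ln\mathbb E\exp\Big(-m^{1/3}\,\frac{u|\mathsf K|+vH(\mathsf K)}m\Big)\longrightarrow J(\alpha+u,\beta+v)-J(\alpha,\beta).$$

The limit is differentiable at the origin with gradient $-(1,\rho)$. Chernoff's inequality therefore shows that $(|\mathsf K|,H(\mathsf K))/m\to(1,\rho)$ in probability.

Consequently, there are integers $\ell=m+o(n)$ and $r=\rho m+o(n)$ such that

$$\Pr[|\mathsf K|=\ell,\ r-1<H(\mathsf K)\le r]\ge n^{-3}.$$

Each word in this event has probability $\exp(-r-(s(\rho)+o(1))m^{1/3})$. The event thus contains at least $\exp(r+(s(\rho)+o(1))m^{1/3})$ words.

Let $j=\lfloor(L-r)/\ln2\rfloor$. Since $0<\rho<\ln2$, we have $0\le j\le n-\ell$ for large $n$. Precede each of these words by $j$ arbitrary bits, and append zeros to reach length $n$. Using mean $1/2$ on the prefix and mean $0$ on the suffix in (3) shows that the resulting words have $H\le j\ln2+r\le L$. They are distinct, so

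$$\ln N(L)\ge L+(s(\rho)+o(1))m^{1/3}.$$

Letting $\eta\downarrow0$ completes the proof. ∎

### C. One Table for All Channels and Query Budgets

The *isotonic table* lists $\{0,1\}^n$ in nondecreasing order of $H$. It depends only on $n$. Let $G_{\rm iso}(z)$ be the position of $z$ in it.

**Theorem 2 (Optimal overhead relative to SGRAND).** For all $n$, $z\in\{0,1\}^n$ and $w\in\mathcal C$,

$$G_{\rm iso}(z)\le B_nG_w(z),\qquad B_n=8(n+1)^6\exp(c_\star n^{1/3}). \tag{10}$$

Conversely, for every ordering of $\{0,1\}^n$ there are $z$ and $w$ such that the position of $z$ is at least $\exp((c_\star-o(1))n^{1/3})\,G_w(z)$.

*Proof.* We have $G_{\rm iso}(z)\le N(H(z))\le S_n\exp H(z)$. Now (4) and (9) give (10).

For the converse, take $\Omega=\lceil\exp((2\ln2-1)n)\rceil$. Every ordering places some member of $\mathcal T(n,\Omega)$ at position at least $|\mathcal T(n,\Omega)|$, and this member has $G_w\le\Omega$ for some $w$. Apply Theorem 1 and Lemma 3. ∎

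**Corollary 1.** On every binary-input memoryless channel with finite reliabilities, the isotonic table decodes $M$ independent uniform codewords with average error probability at most

$$\mathbb E\big[\min\{1,B_n(M-1)2^{-n}G_{\mathsf w}(\mathsf Z)\}\big], \tag{11}$$

where $\mathsf w$ is the sorted reliability vector. It therefore attains the uniform-input random-coding exponent. If the uniform-input information density has mean $I$ and variance $V>0$, it attains error probability $\epsilon\in(0,1)$ with

$$\ln M\ge nI-\sqrt{nV}\,Q^{-1}(\epsilon)-c_\star n^{1/3}-O(\ln n).$$

*Proof.* An independent codeword is queried no later than the transmitted one with conditional probability $2^{-n}G_{\rm iso}(\mathsf Z)$. The union bound and (10) give (11). This is the ML random-coding union bound [9] with $M-1$ multiplied by $B_n$. That bound implies Gallager's exponent and the normal approximation [9], so both statements follow. ∎

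**Remark 1.** Theorem 2 also applies to each individual code. Test the first $B_n\Omega$ entries of the isotonic table in parallel and keep the codeword of least soft weight. For tie-free reliabilities, this returns the ML codeword whenever SGRAND finds it within $\Omega$ queries.

**Remark 2.** The corresponding overhead of ORBGRAND is exponential. Let $z$ flip the $\lfloor10^{-4}n\rfloor$ most reliable positions, and take equal positive weights. Then $G_w(z)\le\exp(nh(10^{-4}))<\exp(0.0011n)$. For large $n$, ORBGRAND first queries all $2^{\lfloor n/100\rfloor}>\exp(0.0069n)$ EPs supported on the $\lfloor n/100\rfloor$ least reliable positions.

## V. Third-Order Rate Expansion for Unknown Channels

Theorem 2 concerns the worst EP. We now determine the unavoidable loss in coding rate when the EP is random and both the code and the decoder may be chosen freely.

Let $M^\star(n,\epsilon;W_p)$ be the largest code size with average error probability at most $\epsilon$ when $p$ is known. Define

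$$\mathcal P_n(R,\epsilon)=\{p:\ln M^\star(n,\epsilon;W_p)\ge nR\}.$$

Let $M_{\rm u}(n,R,\epsilon)$ be the largest size for which one code and one decoder have average error probability at most $\epsilon$ on $W_p$ for every $p\in\mathcal P_n(R,\epsilon)$. The decoder may use the values $\mathsf U_i$, so every decoder based on ranks and hard decisions is allowed.

Let $\mathcal F$ be the set of nonincreasing functions from $[0,1]$ to $[0,1]$. For $T>0$, consider the Gaussian channel

$$d\mathsf Y(t)=T^{3/2}\mathsf F(t)\,dt+d\mathsf B(t),\qquad0\le t\le1, \tag{12}$$

where $\mathsf B$ is standard Brownian motion. Let $\Gamma(T)$ be the supremum of $I(\mathsf F;\mathsf Y)$ over finitely supported laws on $\mathcal F$, and set

$$\kappa=\frac23\sup_{T>0}\frac{\Gamma(T)}T.$$

**Theorem 3 (Exact third-order term).** The constant $\kappa$ lies in $(0,1]$. For every $R\in(0,\ln2)$ and $\epsilon\in(0,1)$,

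$$\ln M_{\rm u}(n,R,\epsilon)=nR-(\kappa\,s(\ln2-R)+o(1))n^{1/3}.$$

This expansion is attained by a fixed-table decoder.

Throughout the proof, $\rho=\ln2-R$ and $(\alpha,\beta)$ minimizes (5).

### A. Preliminary Bounds

Let $P(\cdot|\mathsf U)$ be the conditional law of $\mathsf Z$ given $\mathsf U=(\mathsf U_1,\dots,\mathsf U_n)$. The information density $\imath=\ln(2^nP(\mathsf Z|\mathsf U))$ is a sum of $n$ i.i.d. terms with mean $I=\ln2-\int h(p)$ and variance $V$. Write $A_n=nI-\sqrt{nV}Q^{-1}(\epsilon)$.

Shannon's bound [9] gives a code of size $M$ with error probability at most $\Pr[\imath\le\ln(nM)]+1/n$. Conversely, every code of size $M$ and every decoder satisfy

$$\Pr[\text{error}]\ge\Pr[2^nP(\mathsf Z|\mathsf U)\le M/n]-1/n. \tag{13}$$

Indeed, summing over the disjoint decoding regions shows that correct decoding and the event on the right occur together with probability at most $1/n$. This argument applies to any conditional noise law, including a mixture of channels.

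The single-letter negative log-probability of the noise exceeds $t$ with probability at most $2e^{-t}$, so its moments are bounded uniformly in $p$. It has mean $\ln2-I$, and it is at least $\ln2$ with probability at least $\int p\ge h^{-1}(\ln2-I)$. Hence $V\ge I^2h^{-1}(\ln2-I)$.

Fix a small $\delta>0$. Uniformly over profiles with $|I-R|\le\delta$, the Berry–Esseen theorem now gives a constant $c>0$ such that, for large $n$,

$$\Pr[\imath\le A_n-n^{1/4}]\le\epsilon-cn^{-1/4},\qquad\Pr[\imath\le A_n+n^{1/4}]\ge\epsilon+cn^{-1/4}. \tag{14}$$

For these profiles, the two coding bounds imply

$$|\ln M^\star(n,\epsilon;W_p)-A_n|\le2n^{1/4}. \tag{15}$$

The channel (12) enters through the following local approximation. Consider $\ell$ independent bits with angles $\theta_0+d\,f(t_i)$, where $f\in\mathcal F$ and $t_i\in[0,1]$. Denote their law by $P_f$, and its mixture under a finitely supported prior $\nu$ by $P_\nu$. Let $N_f$ and $N_\nu$ be the corresponding output laws of (12).

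**Lemma 5.** Suppose that $\ell\to\infty$, that $\ell d^2\to T^3$, and that the empirical distribution of the $t_i$ tends to the uniform distribution. The following hold uniformly for $\theta_0$ in a compact subset of $(0,\pi)$.

1. For large $\ell$, $\mathbb E_f[\ln^2(P_f/P_\nu)]\le C$, with $C$ independent of $f$ and $\nu$.
2. For fixed $f$ and $\nu$, $D(P_f\|P_\nu)\to D(N_f\|N_\nu)$.
3. If $t_i=i/\ell$, there is a fixed $\nu$ such that $\sup_{f\in\mathcal F}D(P_f\|P_\nu)\le\Gamma(T)+1$ for large $\ell$.

*Proof.* See Appendix D. ∎

### B. Converse for All Codes and Decoders

Fix $T>0$, a small $\eta>0$, and a finitely supported prior $\nu$ with mutual information $I_\nu>\eta$ in (12). We construct a random member of $\mathcal P_n(R,\epsilon)$.

Let $\theta_\star(u)$ be the inverse of $\theta\mapsto\int_\theta^{\pi/2}x$, with $x$ as in Lemma 3. By (6), this is the angle of a profile on $[0,1]$ with $I=R$. Its derivative is continuous and strictly negative.

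Cut $[\eta,\pi/2-\eta]$ into consecutive intervals on each of which $\int x^{1/3}d\theta=Tn^{-1/3}$, and discard the remainder. Their number is

$$m=\big(\tfrac23s(\rho)-O(\eta)+o(1)\big)n^{1/3}/T. \tag{16}$$

Call their preimages under $\theta_\star$ *cells*. If cell $j$ has length $\lambda_j$ and its angle interval has length $d_j$, then $n\lambda_jd_j^2\to T^3$ uniformly in $j$.

Draw $\mathsf F_1,\dots,\mathsf F_m$ independently from $\nu$. On cell $j$, replace $\theta_\star$ by $\mathsf F_j$, rescaled to that cell and its angle interval. The profile stays nonincreasing and changes by $O(n^{-1/3})$.

To restore the rate, fix a nonzero smooth function $\chi\ge0$ supported in the interior of $\{u:\theta_\star(u)>\pi/2-\eta\}$, and add $t\chi$ to the angle. For small $|t|$ the profile remains admissible, and $-\partial I/\partial t$ is bounded above and below by positive constants. For each realization of the $\mathsf F_j$, we can therefore choose $t\in n^{-1}\mathbb Z$ with $|t|=O(n^{-1/3})$ such that

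$$A_n=nR+3n^{1/4}+O(1). \tag{17}$$

By (15), every resulting profile belongs to $\mathcal P_n(R,\epsilon)$.

Condition on $\mathsf U$. Let $P$ be the noise law of the selected channel and $\bar P$ its average over the $\mathsf F_j$. Let $P^0_t$ be the noise law outside the cells, and let $P_{j,f}$ and $P_{j,\nu}$ be the laws in cell $j$. At most $n$ values of $t$ occur, and

$$\bar P\le\Big(\sum_{t'}P^0_{t'}\Big)\prod_jP_{j,\nu}.$$

By Markov's inequality, $\sum_{t'}P^0_{t'}\le n^2P^0_t$ at the realized noise, except with probability $1/n$. Outside this exception,

$$\ln\frac P{\bar P}\ge\sum_{j=1}^m\ln\frac{P_{j,\mathsf F_j}}{P_{j,\nu}}-2\ln n.$$

Each cell has expected occupancy of order $n^{2/3}$. By the Chernoff and Dvoretzky–Kiefer–Wolfowitz inequalities, the hypotheses of Lemma 5 hold uniformly over the cells, except on an event of probability $O(1/n)$. Given such a $\mathsf U$, the summands are independent, with means $I_\nu+o(1)$ and bounded variances. Chebyshev's inequality gives

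$$\Pr\big[\ln(P/\bar P)<m(I_\nu-\eta)\big]=O(n^{-1/3}).$$

Together with (14) and (17), this yields

$$\Pr\big[\ln(2^n\bar P)\le nR+5n^{1/4}-m(I_\nu-\eta)\big]\ge\epsilon+cn^{-1/4}-O(n^{-1/3})>\epsilon+1/n.$$

A code serving all of $\mathcal P_n(R,\epsilon)$ has error probability at most $\epsilon$ on the mixture. Applying (13) to $\bar P$ gives

$$\ln M_{\rm u}\le nR-m(I_\nu-\eta)+O(n^{1/4}).$$

Use (16), let $\eta\downarrow0$, and take the supremum over $\nu$ and $T$. We obtain

$$\liminf_{n\to\infty}\frac{nR-\ln M_{\rm u}}{n^{1/3}}\ge\kappa s(\rho). \tag{18}$$

### C. From a Probability Assignment to a Table

The next lemma supplies a single code that works for all channels in the class.

**Lemma 6.** Let $\mathcal L\subseteq\{0,1\}^n$ be nonempty, and let $n^4\le M\le2^n/(n|\mathcal L|)$. There is a code of size $M$ such that, for every $z\in\mathcal L$, the decoder querying $\mathcal L$ fails on $z$ with probability at most $4/n$. The probability is over an independent uniform message and uniform rank permutation.

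*Proof.* See Appendix E. ∎

Call $\Delta\ge0$ *attainable* if there are $\delta>0$ and distributions $q_n$ on $\{0,1\}^n$ such that

$$P_p\big[\ln(P_p(\mathsf Z)/q_n(\mathsf Z))>\Delta n^{1/3}\big]=O(n^{-1/3}) \tag{19}$$

uniformly over sequences $1/2\ge p_1\ge\dots\ge p_n\ge0$ with $|n^{-1}\sum_ih(p_i)-\rho|\le2\delta$. By (9), the distribution $q_n^0=\exp(-H)/S_n$ has log-ratio at most $c_\star n^{1/3}+\ln(n+1)$ for all monotone sequences and all EPs. Every $\Delta>c_\star$ is therefore attainable.

**Proposition 1.** If $\Delta$ is attainable, then one code and one table serve $\mathcal P_n(R,\epsilon)$ with $\ln M\ge nR-\Delta n^{1/3}-O(n^{1/4})$.

*Proof.* We may take $\delta$ small enough for (14) to hold. Put

$$L=n\rho+\Delta n^{1/3}+4n^{1/4},\qquad\mathcal L=\{z:\tfrac12(q_n(z)+q_n^0(z))\ge e^{-L}\}.$$

Then $|\mathcal L|\le e^L$. Apply Lemma 6 with $M=\lfloor2^ne^{-L}/n\rfloor$. On $W_p$, the rank permutation is uniform and independent of $\mathsf Z$ and of the message. The error probability is thus at most $\Pr[\mathsf Z\notin\mathcal L]+4/n$.

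Let $p\in\mathcal P_n(R,\epsilon)$. For large $n$, (13) and Chebyshev's inequality exclude $I<R-\delta$. If $I>R+\delta$, Chebyshev's inequality and the bound for $q_n^0$ give $\Pr[\mathsf Z\notin\mathcal L]=O(1/n)$.

In the remaining case, (14) and (15) give $-\ln P(\mathsf Z|\mathsf U)\le n\rho+3n^{1/4}$, except with probability at most $\epsilon-cn^{-1/4}$. The sorted values $p(\mathsf U_i)$ satisfy the entropy condition of (19), except with exponentially small probability. Hence the error probability is at most $\epsilon-cn^{-1/4}+O(n^{-1/3})<\epsilon$. ∎

Comparing Proposition 1 with (18) at $\rho=2\ln2-1$ shows that $\kappa\le1$. A prior on two different constant functions shows that $\kappa>0$.

### D. Achievability of the Constant

The following proposition, with Proposition 1 and (18), completes the proof of Theorem 3.

**Proposition 2.** Every $\Delta>\kappa s(\rho)$ is attainable.

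*Proof.* Fix a large integer $K$. Split the ranks into $m$ consecutive cells of length $\ell=\lfloor Kn^{2/3}\rfloor$ and a shorter remainder. Thus $m=(1+o(1))n^{1/3}/K$.

If the angles in cell $j$ decrease from $\theta'$ to $\theta''$, assign it the *window*

$$n^{-1/3}\big[\lfloor n^{1/3}\theta''\rfloor,\ \lfloor n^{1/3}\theta'\rfloor+1\big],$$

and write its length as $d_j=k_jn^{-1/3}$. Monotonicity gives $\sum_jk_j\le(\pi/2)n^{1/3}+m$.

The windows are determined by a monotone sequence of $2m$ integers in $[0,2n^{1/3}]$. There are at most $\exp(O(n^{1/3}\ln K/K))$ such sequences. We construct a product distribution for each list of windows and let $q_n$ be the uniform mixture of these distributions. Mixing adds at most $O(n^{1/3}\ln K/K)$ to the log-ratio in (19).

Call a cell *regular* if $k_j\le K^2$ and its window starts at or above $1/K$.

*Regular cells.* Use the distribution from Lemma 5(3) with $T_j=(Kk_j^2)^{1/3}$. Only finitely many values of $T_j$ occur. The log-ratios of the cells are independent and have bounded variances, and their means are at most $\Gamma(T_j)+1\le\frac32\kappa T_j+1$. Except with probability $O(n^{-1/3})$, their sum is at most

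$$\kappa\sum_j\tfrac32T_j+O(n^{1/3}/K).$$

Put $\lambda=Kn^{-1/3}$, and let $g_j$ be the value of $\alpha+\beta h_\theta$ at the lower end of window $j$. The arithmetic–geometric mean inequality gives

$$\tfrac32T_j=\tfrac32n^{1/3}(\lambda d_j^2)^{1/3}\le n^{1/3}\Big(g_j\lambda+\frac{d_j}{\sqrt{2g_j}}\Big).$$

The function $\alpha+\beta h_\theta$ is positive and continuous, and regular windows have length $o(1)$. Hence $\sum_jg_j\lambda\le\alpha+\beta\rho+2|\beta|\delta+o(1)$.

After the top grid step is removed from each window, the windows have disjoint interiors in $[0,\pi/2]$. Hence $\sum_jd_j/\sqrt{2g_j}\le J(\alpha,\beta)+O(1/K)+o(1)$. The regular cells therefore contribute at most

$$\big(\kappa s(\rho)+O(\delta)+O(1/K)+o(1)\big)n^{1/3}.$$

*Remaining ranks.* Join these ranks, in order, into one word $\mathsf Z'$. The remainder and the cells with $k_j>K^2$ contain $O(n/K)$ ranks. For large $n$, every other rank in $\mathsf Z'$ has angle at most $2/K$. The entropy of $\mathsf Z'$ is thus $O(n/K)$. By (3) and Chebyshev's inequality, $H(\mathsf Z')=O(n/K)$ except with probability $O(1/n)$.

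Choose $\alpha_1,\beta_1>0$ and put $(a,b)=n^{-2/3}(\alpha_1,\beta_1)$. Assign $\mathsf Z'$ the distribution proportional to $\exp(-(1+b)H)$. By (3), (7) and (8), its log-ratio is at most

$$bH(\mathsf Z')+an+\Phi(a,b)+\ln(n+1)\le\big(\alpha_1+O(\beta_1/K)+J(\alpha_1,\beta_1)+o(1)\big)n^{1/3}.$$

For fixed $\alpha_1$, dominated convergence gives $J(\alpha_1,\beta_1)\to0$ as $\beta_1\to\infty$. Choose $\delta$ and $\alpha_1$ small, then $\beta_1$ large, and finally $K$ large. The contributions from mixing, regular cells and remaining ranks then total at most $\Delta n^{1/3}$, which proves (19). ∎

## VI. Conclusion

A fixed table that uses only reliability ranks can match ML decoding in its first- and second-order rates without knowing the channel. The remaining cost has order $n^{1/3}$. Its coefficient is $s(\rho)$ for covering all SGRAND lists, $c_\star$ for the worst-case query ratio, and $\kappa s(\ln2-R)$ for coding over an unknown symmetric channel.

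The lower bounds are minimax statements, and their difficult channels depend on $n$. They do not restrict a table designed for one known channel, and the asymptotics do not imply a gain over ORBGRAND at short blocklengths. The numerical value of $\kappa$ is not determined here. Nor is the largest rate that arbitrary codes can attain with the original ORBGRAND table.

## VII. Appendices

### A. Proof of Lemma 2

Write $\Xi(w)=\prod_i(1+e^{-w_i})$. The inequality $G_w(z)\le\Xi(w)\exp(w\cdot z)$ gives the upper bound.

For the lower bound, fix $w\in\mathcal C$ and put $t=w\cdot z$. If $t=0$ and $w$ has $j$ zero entries, then $G_w(z)=2^j\ge\exp H(z)$. If $t\ge\frac12\sum_iw_i$, complementation gives $G_w(z)\ge2^{n-1}\ge\frac12\exp H(z)$.

In the remaining case, rescale $w$ so that $\sum_iw_ip_i=t$, where $p_i=1/(1+e^{w_i})$. Such a scaling exists by continuity, and it does not change $G_w$. Let $\mathsf S=\sum_iw_i\mathsf E_i$, with independent $\mathsf E_i\sim\mathrm{Bernoulli}(p_i)$. For every $L\ge0$,

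$$G_w(z)\ge\Xi(w)e^{t-L}\Pr[t-L\le\mathsf S\le t]\ge e^{H(z)-L}\Pr[t-L\le\mathsf S\le t]. \tag{20}$$

Put $B=2\ln(n+1)$. The coordinates with $w_i>B$ are all zero with probability at least $1-ne^{-B}\ge3/4$. They contribute at most $nBe^{-B}\le1$ to the mean. Let $\mathsf S'$ be the sum over the other coordinates, with mean $t'\in[t-1,t]$. We claim that

$$\Pr[t'-B\le\mathsf S'\le t']\ge\frac1{2n(n+1)^2}. \tag{21}$$

This is clear if $t'=0$. Otherwise, conditioning on one coordinate and applying Jensen's inequality gives

$$\mathbb E(t'-\mathsf S')^+=\tfrac12\mathbb E|\mathsf S'-t'|\ge\max_{i:w_i\le B}p_i(1-p_i)w_i\ge\frac{t'}{2n}.$$

Since $(t'-\mathsf S')^+\le t'$, we get $\Pr[\mathsf S'\le t']\ge1/(2n)$. Since $\mathsf S'-t'$ has mean zero and is at most $nB$, we also get $\Pr[\mathsf S'\ge t'-B]\ge1/(n+1)$.

Take two independent copies of the bits, and change the first into the second one coordinate at a time. Each of the $n+1$ resulting sums has the law of $\mathsf S'$, and consecutive sums differ by at most $B$. If the first is at most $t'$ and the last is at least $t'-B$, then one of them lies in $[t'-B,t']$. The union bound proves (21).

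Finally, (20) with $L=B+1$ gives

$$G_w(z)\ge\frac{3\exp H(z)}{8e\,n(n+1)^4}\ge\frac{\exp H(z)}{8(n+1)^5}.\qquad∎$$

### B. Proof of Lemma 3

Use the positive coordinates $u=\alpha$ and $v=\alpha+\beta\ln2$. The linear part of (5) is $(1-\rho/\ln2)u+(\rho/\ln2)v$, which diverges if either coordinate does.

We have $h_\theta\asymp\theta^2\ln(1/\theta)$ near $0$ and $\ln2-h_\theta\asymp(\pi/2-\theta)^2$ near $\pi/2$. Neither $h_\theta^{-1/2}$ nor $(\ln2-h_\theta)^{-1/2}$ is therefore integrable. By Fatou's lemma, $J\to\infty$ when one coordinate tends to zero and the other stays bounded. A minimizer thus exists in $\mathcal D$.

Differentiating under the integral gives the first two identities in (6). They imply $\alpha+\beta\rho=\int(\alpha+\beta h_\theta)x\,d\theta=J/2$. Since $\int x^{1/3}d\theta=J$, the third identity follows.

Taking $\beta=0$ gives $s(\rho)\le\min_\alpha\{\alpha+\pi/\sqrt{8\alpha}\}=c_\star$. The minimizing point is also stationary in $\beta$ when

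$$\rho=\frac2\pi\int_0^{\pi/2}h_\theta\,d\theta=2\ln2-1.$$

Since $J$ is convex, it is then a global minimizer. ∎

### C. Proof of Lemma 4

Bizley's theorem [19] states the following. For coprime integers $0<j<k$, let $b_m$ count the words of length $mk$ with $mj$ ones in which no prefix has a fraction of ones above $j/k$. Then

$$1+\sum_{m\ge1}b_my^m=\exp\Big(\sum_{m\ge1}\frac1{mk}\binom{mk}{mj}y^m\Big).$$

A word in $\mathcal K$ contains at most one block of each rational slope in $(0,1/2)$. Multiplying Bizley's identity over these slopes and using Lemma 1 gives

$$\Phi(a,b)=\sum_{k\ge1}\ \sum_{0<j<k/2}\frac1k\binom kj\exp\big(-ak-(1+b)kh(j/k)\big). \tag{22}$$

Let $g(p)=\alpha+\beta h(p)$, with minimum $g_0>0$. Then $\Phi(\tau\alpha,\tau\beta)=\sum_kk^{-1/2}\psi_k(k\tau)$, where

$$\psi_k(y)=\frac1k\sum_{0<j<k/2}\sqrt k\binom kje^{-kh(j/k)}e^{-yg(j/k)}.$$

With $p=j/k$, Stirling's bounds give $\sqrt k\binom kje^{-kh(p)}\le(2\pi p(1-p))^{-1/2}$. The ratio of the two sides tends to one uniformly on compact subsets of $(0,1)$. The upper bound is decreasing and integrable on $(0,1/2)$, so

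$$\psi_k(y)\le\sqrt{\pi/8}\,e^{-g_0y},\qquad\psi_k(y)\longrightarrow\int_0^{1/2}\frac{e^{-yg(p)}\,dp}{\sqrt{2\pi p(1-p)}},$$

locally uniformly in $y$. The first bound proves finiteness. Together with $\sum_kk^{-1/2}e^{-ak}\le\sqrt{\pi/a}$, it also gives $\Phi(a,0)\le\pi/\sqrt{8a}$.

Write $\sqrt\tau\,\Phi(\tau\alpha,\tau\beta)=\int_0^\infty(k\tau)^{-1/2}\psi_k(k\tau)\,dy$, with $k=\lceil y/\tau\rceil$. The integrand is at most $y^{-1/2}e^{-g_0y}$. Dominated convergence and $\int_0^\infty y^{-1/2}e^{-gy}dy=\sqrt{\pi/g}$ prove (7).

For (8), factor a word into a prefix whose slopes are at least $1/2$, a member of $\mathcal K$, and a run of zeros. The weight $\exp(-a|z|-(1+b)H(z))$ is multiplicative over these parts. The prefixes of length $\ell$ have total weight at most $\exp(-\ell(a+b\ln2))\le1$. The run of zeros is determined by the other two parts and has weight at most one. Summing over $0\le\ell\le n$ gives (8). ∎

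### D. Proof of Lemma 5

Let $\|f\|_\ell^2=\ell^{-1}\sum_if(t_i)^2$. The means of the bits stay away from $0$ and $1$, and $\ell d^2$ is bounded. The product formula for the $\chi^2$-divergence therefore gives

$$\chi^2(P_f\|P_g)\le C_1\|f-g\|_\ell^2\le C_1,\qquad f,g\in\mathcal F. \tag{23}$$

By convexity, $\mathbb E_f[P_f/P_\nu]\le1+C_1$, while $\mathbb E_f[P_\nu/P_f]=1$. Since $\ln^2y\le y+1/y$, part 1 follows.

The Fisher information of the angle equals one. By Taylor expansion and the Lindeberg theorem, under $P_f$ the finitely many variables $\ln(P_g/P_f)$, $g\in\operatorname{supp}\nu$, converge jointly to Gaussian variables with means and covariances

$$-\tfrac12T^3\int(g-f)^2,\qquad T^3\int(g-f)(g'-f).$$

Here the empirical inner products converge because monotone functions are Riemann integrable. The limit is the law of the corresponding log-likelihood ratios in (12). Now $\ln(P_f/P_\nu)$ is a continuous function of these variables, and part 1 makes it uniformly integrable. This proves part 2. The argument applies along every sequence of values of $\theta_0$ in the compact set, which gives uniformity.

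For part 3, let $\mathcal F_r$ be the finite set of nonincreasing step functions with breakpoints and values in $r^{-1}\mathbb Z\cap[0,1]$. For large $\ell$, every $f\in\mathcal F$ has some $g\in\mathcal F_r$ with $\|f-g\|_\ell^2\le3/r$. To obtain it, round down the value of $f$ at the right end of each step.

Let $\nu$ achieve the capacity of (12) on the finite input set $\mathcal F_r$. The optimality conditions for capacity [23] state that $D(N_g\|N_\nu)$ is at most this capacity for every $g\in\mathcal F_r$. In particular, it is at most $\Gamma(T)$. By (23), part 1 and the Cauchy–Schwarz inequality,

$$D(P_f\|P_\nu)=D(P_f\|P_g)+\mathbb E_f\ln\frac{P_g}{P_\nu}\le\frac{3C_1}r+D(P_g\|P_\nu)+\sqrt{\frac{3CC_1}r}.$$

Choose $r$ large and apply part 2 to the finitely many $g$. ∎

### E. Proof of Lemma 6

Draw the codewords $\mathsf X_1,\dots,\mathsf X_M$ independently and uniformly. Let $\varphi_m^<(z)$ be the fraction of permutations $\sigma$ for which $\mathsf X_m\oplus\sigma(z)\oplus\sigma(z')$ equals an earlier codeword for some $z'\in\mathcal L$.

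This variable lies in $[0,1]$. Its conditional mean given the earlier codewords is at most $M|\mathcal L|2^{-n}\le1/n$. The Azuma–Hoeffding inequality gives

$$\Pr\Big[\frac1M\sum_m\varphi_m^<(z)>\frac2n\Big]\le\exp(-2M/n^2)\le\exp(-2n^2).$$

Reversing the order of the codewords gives the same estimate for collisions with later codewords. Since $2^{n+1}\exp(-2n^2)<1$, some code satisfies both bounds for every $z$. For $z\in\mathcal L$, decoding can fail only if one of these two kinds of collision occurs. ∎
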